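\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\modd}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\st}{\mathsf{st}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
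\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\unit}{\mathbf 1}
\newcommand{\XX}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cohom}{\operatorname{H}^\bullet}

\begin{document}

\title{Balmer Spectra and the Pentagon Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology ring of a finite tensor category is conjectured to be finitely generated (Etingof--Ostrik) and to control the Balmer spectrum of the stable category (Nakano--Vashaw--Yakimov). We prove that both statements become false, in every characteristic, if the coherence identities are required only modulo morphisms which factor through projectives. So does the tensor product property for cohomological support. Our examples are module categories of finite-dimensional self-injective algebras with a comultiplication which is coassociative and cocommutative up to conjugation. They come from a general theorem which turns a monoidal structure on a derived category into an exact tensor product with an invertible associator. The conjectures for genuine finite tensor categories are not settled here.
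\end{abstract}

\maketitle

\section*{Introduction}

Balmer's tensor triangular geometry \cite{Bal1,Bal2} attaches to a symmetric monoidal triangulated category $\bT$ a space $\Spc \bT$, which in the rigid case classifies the thick ideals of $\bT$. The theory was extended to categories without a braiding in \cite{BKS,NVY1}. Its main examples in representation theory are the stable categories $\st(\bC)$ of finite tensor categories $\bC$.

Such a category has a second geometric invariant, the variety of its cohomology ring $\cohom(\bC)=\Ext^\bullet_{\bC}(\unit,\unit)$. Three statements are expected to govern the two invariants.
\begin{enumerate}
\item \emph{Finite generation} (Etingof--Ostrik \cite{EO}). The algebra $\cohom(\bC)$ is finitely generated, and so are its modules $\Ext^\bullet_{\bC}(X,Y)$.
\item \emph{Classification} (Nakano--Vashaw--Yakimov \cite[Conjecture E]{NVY2}). For braided $\bC$, this says that the comparison map $\Spc\st(\bC)\to\Proj\cohom(\bC)$ is a homeomorphism, and that cohomological support classifies the thick ideals.
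\item \emph{The tensor product property} (see \cite{BPW}). For braided $\bC$, the support of a tensor product is the intersection of the supports of its factors.
\end{enumerate}
Finite generation is known for finite group schemes \cite{FS} and their doubles \cite{Neg}, for small quantum groups \cite{GK}, and for large classes of pointed Hopf algebras \cite{AAPW}; see \cite{Ber} for a recent reformulation. Thick ideals have been classified for finite groups and group schemes \cite{BCR,FP}, for small quantum groups of type A and several other integrable Hopf algebras \cite{NP1,NP2}, and for certain Drinfeld doubles \cite{FN,Vas}. Without a braiding, the tensor product property can fail \cite{BW}.

Each of these positive results uses the particular structure of its examples. Much of the general theory uses far less: exactness of the tensor product, duality, the Grothendieck ring, and the monoidal structure of $\st(\bC)$. This suggests a basic question. Is that amount of structure enough to prove the three statements?

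We show that it is not. We call $\bC$ a \emph{stably coherent symmetric tensor category} if it carries all the data of a symmetric finite tensor category, but the coherence identities (pentagon, hexagon, and so on) are imposed only in $\st(\bC)$; see Definition \ref{d:sc}. The tensor product is still exact, the unit is simple, and Frobenius reciprocity holds. The associativity, commutativity and unit constraints are still natural isomorphisms in $\bC$.

In Section \ref{s:prelim} we fix notation and collect facts about stable categories, bimodules, and weighted projective lines.

In Section \ref{s:general} we give a general construction. Its input is a monoidal structure on the derived category of a self-injective algebra, which need not preserve the category of modules. The hypotheses are stated in Definitions \ref{d:adm} and \ref{d:pos}.

\begin{introthm}[See Theorem \ref{t:realize}]
Let $\bD\cong D^b(\Lambda)$ be an admissible and numerically positive symmetric monoidal category. After finitely many semisimple blocks are added, $\modd(\Lambda)$ becomes a stably coherent symmetric tensor category $\bC$, whose stable category is monoidally equivalent to $\bD$ modulo perfect complexes. Moreover, $\bC$ is the module category of a finite-dimensional algebra $H$, and its product is $\otimes_\kk$, with $H$ acting through a counital comultiplication which is coassociative and cocommutative up to conjugation.
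\end{introthm}

In Section \ref{s:appl} we apply this to the weighted projective line with $m\ge 3$ points of weight $2$. We obtain categories $\bC_m$ over any algebraically closed field $\kk$.

\begin{introthm}[See Theorems \ref{t:spc} and \ref{t:cohom}]
For every $m\geq 3$ we have $\Spc\st(\bC_m)\cong\PP^1$, and the thick ideals of $\st(\bC_m)$ correspond to the specialization-closed subsets of $\PP^1$.
\begin{enumerate}
\item The category $\bC_4$ satisfies finite generation, but $\Proj\cohom(\bC_4)$ is a single point. Both the classification statement and the tensor product property fail.
\item For $m\ge5$, the ring $\cohom(\bC_m)$ is not finitely generated, and $\Proj\cohom(\bC_m)$ is empty.
\end{enumerate}
\end{introthm}

These cohomology rings contain nilpotent classes of odd degree. The next result shows that the failure of classification does not depend on such classes.

\begin{introthm}[See Theorem \ref{t:even}]
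There is a stably coherent symmetric tensor category which satisfies finite generation, whose cohomology ring is a normal complete intersection domain concentrated in even degrees, and for which the classification statement and the tensor product property both fail.
\end{introthm}

We stress what is not proved. We do not construct a finite tensor category, so the three original statements are neither proved nor disproved. The theorems show that a proof of any of them must use coherence identities in $\bC$ itself, beyond their images in $\st(\bC)$. The Drinfeld center, whose Balmer spectrum is compared with that of $\bC$ by Vashaw \cite{Vas}, is one tool which does so: its construction relies on the pentagon identity in $\bC$.

Several ingredients are not new. Monoidal triangulated categories whose spectrum is invisible to cohomology are familiar from projective varieties \cite{Bal1}; the work here is to realize one with an exact and associative product on a finite abelian category. The description of our stable categories by sheaves is a form of the theory of trivial extensions and orbit categories of Happel \cite{Hap} and Keller \cite{Kel}. See \cite{Seg} for its relation to canonical bundles and \cite{CDIM} for periodicity. Replacing a complex of bimodules by a bimodule is an idea of Rickard \cite{Ric2}. Lemma \ref{l:kernel}(2) adapts an argument of Linckelmann \cite{Lin}, and the passage from $\bC$ to $H$ follows Etingof--Ostrik \cite{EO}.

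\section{Preliminaries}
\label{s:prelim}

The field $\kk$ is algebraically closed, of any characteristic. The algebras $\Gamma$, $\Lambda$, $A$, $H$ and their modules are finite-dimensional. The shift functor is $\Sigma$.

\subsection{Stably coherent tensor categories}

For a self-injective algebra $A$, the stable category $\st(\bC)$ of $\bC=\modd(A)$ is the quotient of $\bC$ by the morphisms which factor through a projective.

\begin{definition}
\label{d:sc}
A \emph{stably coherent symmetric tensor category} is a category $\bC=\modd(A)$, with $A$ self-injective, equipped with
\begin{enumerate}
\item a $\kk$-bilinear functor $\odot:\bC\times\bC\to\bC$, exact in each variable, and a simple object $\unit$;
\item natural isomorphisms
\[
(X\odot Y)\odot Z\cong X\odot(Y\odot Z),\quad X\odot Y\cong Y\odot X,\quad \unit\odot X\cong X\cong X\odot\unit;
\]
\item an exact duality $X\mapsto X^*$ with $X^{**}\cong X$, morphisms $X^*\odot X\to\unit$ and $\unit\to X\odot X^*$, and a natural isomorphism
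\[
\Hom(X\odot Y^*,Z)\cong\Hom(X,Y\odot Z).
\]
\end{enumerate}
The pentagon, triangle, hexagon, symmetry and zigzag identities are required to hold in $\st(\bC)$.
\end{definition}

By (1) and (3), $P\odot Y$ is projective whenever $P$ is, so $\odot$ does descend to $\st(\bC)$. If the identities hold in $\bC$, then $\bC$ is a symmetric finite tensor category \cite{EGNO}.

\subsection{Balmer spectra and cohomological support}

A \emph{thick ideal} of a symmetric monoidal triangulated category $\bT$ is a thick subcategory closed under tensoring with all objects. A proper thick ideal $\bP$ is \emph{prime} if $X\otimes Y\in\bP$ forces $X\in\bP$ or $Y\in\bP$. The primes form the space $\Spc\bT$, in which the sets $V(X)=\{\bP:X\notin\bP\}$ are a basis of closed sets.

Let $\bC$ be as in Definition \ref{d:sc}. The \emph{comparison map} $\rho$ sends $\bP\in\Spc\st(\bC)$ to the ideal of $\cohom(\bC)$ generated by the homogeneous classes whose cone is not in $\bP$ \cite{Bal2}. The ring $\cohom(\bC)$ acts on $\Ext^\bullet(X,X)$ through the exact functor $-\odot X$, and the \emph{cohomological support} of $X$ is
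\[
W(X)=\{\mathfrak p\in\Proj\cohom(\bC):\Ext^\bullet(X,X)_{\mathfrak p}\neq0\}.
\]
The three statements of the introduction thus make sense for $\bC$.

\subsection{Projective multiplicities}

Let $\Gamma$ be self-injective. A complex is \emph{perfect} if it is isomorphic in $D^b(\Gamma)$ to a bounded complex of projectives. By \cite[Theorem 2.1]{Ric1}, the stable category is the Verdier quotient of $D^b(\Gamma)$ by the perfect complexes. Two complexes are \emph{stably isomorphic} if they are isomorphic in this quotient. They are then joined by a roof of two morphisms with perfect cones. A module is \emph{reduced} if it has no nonzero projective summand.

\begin{lemma}
\label{l:mu}
There is a unique function $\mu$ from the objects of $D^b(\Gamma)$ to $K_0(\proj\Gamma)$ such that
\begin{enumerate}
\item for a module $N$, $\mu(N)$ is the class of its largest projective summand;
\item if $N\to N'$ has perfect cone $K$, then $\mu(N')=\mu(N)+[K]$.
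\end{enumerate}
If $N$ and $N'$ are modules with $\mu(N)=\mu(N')$, then every stable isomorphism $N\to N'$ is induced by an isomorphism of modules.
\end{lemma}

\begin{proof}
Let $S$ be simple, with projective cover $P_S$. The map from $\Hom_{D^b}(N,\Sigma^iS)$ to the stable group $\underline{\Hom}(N,\Sigma^iS)$ is bijective for $i\gg0$. Define the coefficient of $P_S$ in $\mu(N)$ to be
\[
\sum_{i\le n}(-1)^i\dim\Hom_{D^b}(N,\Sigma^iS)-\sum_{0\le i\le n}(-1)^i\dim\underline{\Hom}(N,\Sigma^iS),\qquad n\gg0.
\]
For a module $N$, only $i=0$ contributes. A nonzero map $N\to S$ which factors through a projective lifts to a surjection $N\to P_S$, and (1) follows. The long exact sequence gives (2). Uniqueness holds because every complex is stably isomorphic to a module.

An endomorphism of a reduced module which factors through a projective lies in the radical of the endomorphism ring. Hence any lift of a stable isomorphism to the reduced parts of $N$ and $N'$ is invertible. Add to it any isomorphism of the projective parts.
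\end{proof}

\subsection{Kernels}
\label{ss:kernels}

Let $A$ be self-injective, and put $\Gamma_n=(A^{\mathrm{op}})^{\otimes n}\otimes A$, which is again self-injective. An \emph{$n$-ary kernel} is an object $K$ of $D^b(\Gamma_n)$. Its \emph{values} are
\[
K(X_1,\dots,X_n)=(X_1\otimes_\kk\dots\otimes_\kk X_n)\otimes^L_{A^{\otimes n}}K,\qquad X_i\in D^b(A).
\]

\begin{lemma}
\label{l:kernel}
\begin{enumerate}
\item A kernel is perfect if and only if its values on tuples of simple modules are perfect.
\item Let $K$ be a $\Gamma_n$-module with bounded values. Then $K$ defines a functor on $\modd(A)$ which is exact in each variable. It is reduced if and only if its values on tuples of simple modules are reduced.
\item Every functor $F:D^b(A)^n\to D^b(A)$ of stable $\infty$-categories which is exact and $\kk$-linear in each variable is given by the kernel $F(A,\dots,A)$.
\end{enumerate}
\end{lemma}

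\begin{proof}
A complex is perfect exactly when its derived tensor product with each simple module is bounded. Simple modules over a tensor product of algebras are tensor products of simple modules. This proves (1).

In (2), the same criterion shows that $K$ has finite projective dimension over $A'=A^{\otimes n}$. Since $A'$ is self-injective, $K$ is projective over it, which gives exactness. A module over a self-injective algebra is reduced exactly when the socle of the algebra annihilates it. Thus $K$ is reduced exactly when $\operatorname{soc}(A')\,K\,\operatorname{soc}(A)=0$, that is, when the $A$-module $\operatorname{soc}(A')K\cong\operatorname{soc}(A')\otimes_{A'}K$ is reduced. Every simple $A'$-module occurs in $\operatorname{soc}(A')$, so (2) follows.

For (3), put $K=F(A,\dots,A)$. Left Kan extension from perfect complexes gives a natural map $K(X_1,\dots,X_n)\to F(X_1,\dots,X_n)$, invertible when all $X_i$ are perfect. There are finitely many simple modules, so for some $c$ both functors send tuples in $D^{\le0}$ into $D^{\le c}$. Approximating the $X_i$ by long truncations of projective resolutions shows that the cone of this map lies in $D^{\le -N}$ for every $N$.
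\end{proof}

Call a binary kernel $K$ \emph{good} if $K(X,Y)$ is always bounded, and is perfect when $X$ or $Y$ is perfect. Good kernels form a thick subcategory containing the perfect ones. For good $K$ and $L$, let $K\circ_1L$ and $K\circ_2L$ be the ternary kernels with values $K(L(X,Y),Z)$ and $K(X,L(Y,Z))$. By Lemma \ref{l:kernel}(1), they are perfect if $K$ or $L$ is. Hence composition preserves stable isomorphisms of good kernels. Likewise, a stable isomorphism of kernels with bounded values induces a natural stable isomorphism of their values.

\subsection{Weighted projective lines}
\label{ss:wpl}

Fix $m\ge3$ distinct points $\lambda_1,\dots,\lambda_m$ of $\PP^1$. Let $\XX$ be the weighted projective line with weight $2$ at each of them. Equivalently, $\XX$ is the stack obtained from $\PP^1$ by taking square roots of these points. We use the following facts from \cite{GL}.
\begin{enumerate}
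\item The category of coherent sheaves is hereditary, and every sheaf is the direct sum of a vector bundle and a torsion sheaf.
\item The Picard group is generated by classes $x_1,\dots,x_m$ with $2x_1=\dots=2x_m=:c$. For $\epsilon_i\in\{0,1\}$ and $l\in\ZZ$,
\[
\HH^n\big(\XX,\cO(\textstyle\sum\epsilon_ix_i+lc)\big)=\HH^n(\PP^1,\cO(l)).
\]
\item The Serre functor of $D^b(\XX)$ is $\Sigma(-\otimes\omega)$, where $\omega=\cO((m-2)c-\sum x_i)$.
\item The bundles $\cO,\cO(x_1),\dots,\cO(x_m),\cO(c)$ form a full strong exceptional collection. Between distinct members, the nonzero morphism spaces are $\Hom(\cO,\cO(x_i))=\kk$, $\Hom(\cO(x_i),\cO(c))=\kk$, and $\Hom(\cO,\cO(c))=\kk^2$.
\end{enumerate}

\section{Derived Tensor Products and Exact Tensor Products}
\label{s:general}

In this section, $\bD$ is an idempotent-complete $\kk$-linear stable $\infty$-category \cite{Lur}. It has a symmetric monoidal structure $\otimes$, exact and $\kk$-linear in each variable, for which every object is dualizable. Our strategy is to alter the kernel of $\otimes$ by perfect complexes until it becomes a module, while keeping track of the projective multiplicities.

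\subsection{Admissible categories}

\begin{definition}
\label{d:adm}
The category $\bD$ is \emph{admissible} if it contains finitely many pairs of objects $S_i\not\cong P_i$ with the following properties.
\begin{enumerate}
\item[(A1)] The $S_i$ generate $\bD$ as a thick subcategory. For $n\le0$, the space $\Hom(S_i,\Sigma^nS_j)$ is $\kk$ if $i=j$ and $n=0$, and is zero otherwise.
\item[(A2)] For all $n$, the spaces $\Hom(P_i,\Sigma^nS_j)$ and $\Hom(S_j,\Sigma^nP_i)$ are $\kk$ if $i=j$ and $n=0$, and are zero otherwise.
\item[(A3)] The collection $\{S_i\}$ contains $\unit$ and is closed under duals.
\item[(A4)] The thick subcategory generated by the $P_i$ is an ideal.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{l:heart}
Let $\bD$ be admissible and put $\Lambda=\End(\bigoplus P_i)$. There is an equivalence $\bD\cong D^b(\Lambda)$ under which the $S_i$ are the simple modules, and $P_i$ is both the projective cover and the injective hull of $S_i$. In particular, $\Lambda$ is self-injective and has no simple projective module. The duality of $\bD$ restricts to an exact duality of $\modd(\Lambda)$.
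\end{lemma}

\begin{proof}
Condition (A1) implies that $\bD$ has a bounded t-structure whose heart has finite length and has the $S_i$ as its simple objects \cite{Sch,KN}. By (A2) for $n<0$, each $P_i$ lies in the heart. By the rest of (A2), it is the projective cover and the injective hull of $S_i$ there, and $\Hom(P_i,\Sigma^nY)=0$ for $n\ne0$ and $Y$ in the heart.

Thus $\RHom(\bigoplus P_i,-)$ takes values in $D^b(\Lambda)$ and identifies the heart with $\modd(\Lambda)$. Dimension shifting in $X$ shows that it is bijective on $\Hom(X,\Sigma^nY)$ for all $X,Y$ in the heart. It is therefore an equivalence. The last assertion follows from (A3).
\end{proof}

Let $\eu(Q,Y)=\sum(-1)^n\dim\Hom(Q,\Sigma^nY)$ denote the Euler form. We identify $K_0(\proj\Lambda)$ with the group of integral functionals on the commutative ring $K_0(\bD)$ by
\[
[Q]\longmapsto\eu(Q^*,-).
\]
Let $\kappa:K_0(\proj\Lambda)\to K_0(\bD)$ be the Cartan map, and put $\langle u,u'\rangle=u(\kappa u')$. This form is symmetric, because $\Hom(Q^*,Q')\cong\Hom(Q'^*,Q)$. Its radical $\ker\kappa$ consists of the functionals which vanish on projectives. If $u=[Q]$ and $x=[X]$, then the functional $u(x\,\cdot\,)$ is $[Q\otimes X]$. Hence
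\begin{equation}
\label{e:linear}
\kappa\big(u(x\,\cdot\,)\big)=x\,\kappa(u).
\end{equation}
So the radical is stable under $u\mapsto u(x\,\cdot\,)$. Also, distinct ring homomorphisms $\chi,\chi':K_0(\bD)\to\ZZ$ are orthogonal, since applying $\chi'$ to \eqref{e:linear} with $u=\chi$ gives $(\chi(x)-\chi'(x))\langle\chi,\chi'\rangle=0$. A functional is \emph{self-dual} if it takes the same value on $X$ and $X^*$.

\begin{definition}
\label{d:pos}
An admissible category is \emph{numerically positive} if there are distinct self-dual ring homomorphisms $\delta,\chi_1,\dots,\chi_r:K_0(\bD)\to\ZZ$ and a self-dual integral functional $v$ such that
\begin{enumerate}
\item $\delta$ vanishes on projectives, and $\langle\chi_j,\chi_j\rangle\ne0$ for all $j$;
\item $v(\unit)=0$, and $v$ is positive on every other simple module;
\item on projectives, $v$ agrees with a rational combination of the $\chi_j$.
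\end{enumerate}
\end{definition}

\subsection{Reduction to a numerical equation}
\label{ss:reduction}

Let $\bD$ be admissible. Put $A=\Lambda\times\kk^{r+1}$ and $\bC=\modd(A)$, and denote the new simple projective objects by $T_0,\dots,T_r$. The stable category is unchanged. We set $T_j^*=T_j$, and extend $\otimes$ to $D^b(A)$ by $T_j\otimes-=0$. The extended product has no unit. It is still associative and commutative, and it still satisfies
\begin{equation}
\label{e:adj}
\RHom(X\otimes Y^*,Z)\cong\RHom(X,Y\otimes Z).
\end{equation}
Let $M$ be its kernel. By (A4), $M$ is good.

We write $xy$ for the product which $\otimes$ induces on $K_0(\bC)$, and we define $\kappa$ and $\langle\ ,\ \rangle$ for $A$ as we did for $\Lambda$. Functionals on $K_0(\bD)$ are extended by zero on the $T_j$. Let $e_j$ be the multiplicity of $T_j$. The $e_j$ are orthonormal, and we put
\[
b(x,y)=\sum_{j=0}^re_j(x)e_j(y).
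\]
The group $K_0(\proj\Gamma_n)$ is identified with the integral $(n+1)$-linear forms on $K_0(\bC)$, by sending a perfect kernel $K$ to
\[
[K](X_1,\dots,X_n,Z)=\eu(K(X_1,\dots,X_n)^*,Z).
\]
The indecomposable projectives form the basis dual to the tuples of simple objects. So a form is the class of a projective module exactly when it is nonnegative on such tuples.

For a symmetric trilinear form $\nu$ on $K_0(\bC)$, possibly with rational values, define
\begin{align*}
x*y&=xy+\kappa\,\nu(x,y,\cdot),\\
Q_\nu(x,y,z,t)&=\nu(xy,z,t)+\nu(x,y,zt)+\langle\nu(x,y,\cdot),\nu(z,t,\cdot)\rangle.
\end{align*}
We call $\nu$ \emph{associative} if $Q_\nu$ is symmetric in its four arguments.

\begin{proposition}
\label{p:lift}
Let $\nu$ be an integral associative form such that
\begin{enumerate}
\item $\nu(x^*,y^*,z^*)=\nu(x,y,z)$;
\item $\nu(\unit,y,z)=b(y,z)$;
\item $\mu(M)+\nu$ is nonnegative on triples of simple objects different from $\unit$.
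\end{enumerate}
Then $\bC$ has the structure of a stably coherent symmetric tensor category, with $[X\odot Y]=[X]*[Y]$. The induced symmetric monoidal structure on $\st(\bC)$ is the one inherited from $\bD$.
\end{proposition}

\begin{proof}
\emph{Step 1: adjoint kernels.} For a $\Gamma_2$-module $K$, define a $\Gamma_2$-module $K^\sharp$ by
\begin{equation}
\label{e:sharp}
\Hom(X,K^\sharp(Y,Z))=\Hom(K(X,Y^*),Z)\qquad(X,Y,Z\text{ projective}).
\end{equation}
Projectives and injectives coincide, so $\sharp$ is an anti-equivalence of $\modd(\Gamma_2)$. It therefore preserves projective modules and reduced modules, and it commutes with $\mu$ on $D^b(\Gamma_2)$. By \eqref{e:adj}, $M^\sharp\cong M$.

If the module $K$ is good, then \eqref{e:sharp} holds for all $X,Y,Z$. Indeed, for projective $X$ the exact functor $K(X,-)$ has projective values, so it splits short exact sequences. The right side is then exact in $Y$ and in $Z$, and the isomorphism extends to all $Y$ and $Z$. Both sides are left exact in $X$, so it extends to all $X$.

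For projective $Q$, Lemma \ref{l:heart} gives $\dim\Hom(Q,Z)=\dim\Hom(Z,Q)=\dim\Hom(Q^*,Z^*)$. For projective $K$ it follows that
\[
[K^\sharp](Y,Z,X)=\dim\Hom(K(X^*,Y^*),Z)=[K](X^*,Y^*,Z^*).
\]
Consequently, for every binary kernel $K$,
\begin{equation}
\label{e:musharp}
\mu(K^\sharp)(y,z,x)=\mu(K)(x^*,y^*,z^*).
\end{equation}

\emph{Step 2: the product.} Let $M^\circ$ be the reduced module stably isomorphic to $M$. Applying Lemma \ref{l:kernel}(2) twice shows that the unary kernel $M^\circ(\unit,-)$ is reduced. The kernel $M(\unit,-)$ is the bimodule $\Lambda$, which is also reduced, since no simple $\Lambda$-module is projective. Substitute $\unit$ into a roof joining $M$ and $M^\circ$. By Lemma \ref{l:mu},
\[
\mu(M)(\unit,\cdot,\cdot)=\mu(M(\unit,-))-\mu(M^\circ(\unit,-))=0.
\]
By commutativity of $\otimes$ and \eqref{e:musharp}, $\mu(M)$ vanishes whenever any argument is $\unit$. Conditions (2) and (3) now show that $\mu(M)+\nu$ is the class of a projective $\Gamma_2$-module.

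Let $B$ be the direct sum of this projective module and $M^\circ$. Then $B$ is a good module with $\mu(B)=\mu(M)+\nu$. Fix a stable isomorphism $B\cong M$, and put
\[
X\odot Y=B(X,Y).
\]
This functor is exact in each variable, and it agrees with $\otimes$ in $\st(\bC)$. In a roof from $M$ to $B$, the classes of the two perfect cones differ by $\nu$. Hence $[X\odot Y]=[X]*[Y]$.

\emph{Step 3: unit, commutativity and duality.} The unit constraint of $\bD$ gives a stable isomorphism between the bimodules $B(\unit,-)$ and $A$. Both have $\mu=b$. By Lemma \ref{l:mu}, it lifts to an isomorphism. The same argument lifts the other unit constraint. It also lifts the commutativity constraint, because $\mu(M)+\nu$ is symmetric in its first two arguments.

The modules $B^\sharp$ and $B$ are stably isomorphic, and $\mu(B^\sharp)=\mu(B)$ by (1) and \eqref{e:musharp}. Thus $B^\sharp\cong B$, and Step 1 gives the natural isomorphism in Definition \ref{d:sc}(3). For evaluation and coevaluation, take any lifts of the corresponding morphisms in $\st(\bC)$.

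\emph{Step 4: associativity.} For a perfect binary kernel $K$ we have
\[
[M\circ_1K](x,y,z,t)=[K](x,y,zt),\qquad[K\circ_1B](x,y,z,t)=[K](x*y,z,t),
\]
where the first formula uses \eqref{e:adj}. Pass from $M\circ_1M$ to $M\circ_1B$ and then to $B\circ_1B$, using the roof each time. By Lemma \ref{l:mu},
\[
\mu(B\circ_1B)-\mu(M\circ_1M)=\nu(x,y,zt)+\nu(x*y,z,t)=Q_\nu(x,y,z,t).
\]
In the same way, $\mu(B\circ_2B)-\mu(M\circ_2M)=Q_\nu(y,z,x,t)$.

The associator of $\bD$ is an isomorphism $M\circ_1M\cong M\circ_2M$, and so induces a stable isomorphism $B\circ_1B\cong B\circ_2B$. Since $Q_\nu$ is symmetric, these two modules have the same $\mu$. The stable isomorphism therefore lifts to an isomorphism of modules, which is the associator of $\odot$.

All the constraints lift those inherited from $\bD$, so they satisfy the coherence identities in $\st(\bC)$.
\end{proof}

\subsection{Solving the equation}

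Assume now that $\bD$ is numerically positive, and take $r$ as in Definition \ref{d:pos}. A functional $u$ is \emph{adapted to $\nu$ with constant $s$} if
\[
u(x*y)=\delta(x)u(y)+u(x)\delta(y)+s\,u(x)u(y).
\]
The functionals adapted with constant $0$ form a vector space. We write $u^3$ for the form $u(x)u(y)u(z)$.

\begin{lemma}
\label{l:move}
Let $\nu$ be associative, let $u$ be adapted with constant $s$, and let $q\in\mathbb Q$. Then $\nu+qu^3$ is associative, and $u$ is adapted to it with constant $s+q\langle u,u\rangle$. An adapted functional orthogonal to $u$ remains adapted, with the same constant.
\end{lemma}

\begin{proof}
The form $Q_\nu$ changes by
\[
q\,u(x*y)u(z)u(t)+q\,u(x)u(y)u(z*t)+q^2\langle u,u\rangle\, u(x)u(y)u(z)u(t),
\]
which is symmetric because $u$ is adapted. The product $x*y$ changes by $q\,u(x)u(y)\kappa(u)$, which gives the other assertions.
\end{proof}

The aim is to reach an integral associative form with an adapted functional which is positive on every simple object except $\unit$. A large multiple of its cube then provides the positivity required by Proposition \ref{p:lift}.

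\begin{proposition}
\label{p:solve}
There is a form $\nu$ satisfying the hypotheses of Proposition \ref{p:lift}. It can be chosen so that $(K_0(\bC),*)$ has a self-dual ring homomorphism to $\ZZ$ which is positive on all simple objects.
\end{proposition}

\begin{proof}
For $1\le j\le r$, put $w_j=\chi_j-\delta$ and $n_j=\langle w_j,w_j\rangle=\langle\chi_j,\chi_j\rangle\neq0$. The $w_j$ are pairwise orthogonal and vanish on $\unit$. After multiplying $v$ by a positive integer, we can write
\[
v=\sum_{j=1}^ra_jw_j+\eta,
\]
where $a_j\in\ZZ$ and $\eta$ is a self-dual functional in the radical, with even values and $\eta(\unit)=0$. Put
\[
\partial(x,y)=\delta(x)\eta(y)+\eta(x)\delta(y)-\eta(xy),\qquad\ell=e_0+\tfrac12\eta,
\]
and, summing over the three cyclic permutations of $x,y,z$,
\[
\nu_0(x,y,z)=\sum_{\mathrm{cyc}}\big(\delta(x)b(y,z)+\ell(x)\partial(y,z)\big).
\]
This form is integral and symmetric. It satisfies conditions (1) and (2) of Proposition \ref{p:lift}, since $\ell(\unit)=0$ and $\partial(\unit,\cdot)=0$.

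We check that $\nu_0$ is associative. By \eqref{e:linear}, each $\partial(x,\cdot)$ lies in the radical. So, modulo the radical,
\begin{equation}
\label{e:modrad}
\nu_0(x,y,\cdot)\equiv\delta(x)b(y,\cdot)+\delta(y)b(x,\cdot)+\partial(x,y)e_0.
\end{equation}
We also have
\[
\nu_0(x,y,zt)=b(x,y)\delta(z)\delta(t)+\ell(x)\partial(y,zt)+\ell(y)\partial(x,zt)+\tfrac12\eta(zt)\partial(x,y).
\]
Insert these formulas into $Q_{\nu_0}$. The terms without $\partial$ add up to the sum of $b(x,y)\delta(z)\delta(t)$ over all six choices of a pair of arguments, which is symmetric. For the other terms, split the contribution $\partial(x,y)\partial(z,t)$ of the pairing into two halves, and use
\[
\eta(zt)+\partial(z,t)=\delta(z)\eta(t)+\eta(z)\delta(t)
\]
together with the same identity for $x,y$. These terms then add up to
\[
\ell(x)E(y,z,t)+\ell(y)E(x,z,t)+\ell(z)E(t,x,y)+\ell(t)E(z,x,y),
\]
where
\begin{align*}
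E(y,z,t)&=\partial(y,zt)+\delta(y)\partial(z,t)\\
&=\eta(y)\delta(z)\delta(t)+\delta(y)\eta(z)\delta(t)+\delta(y)\delta(z)\eta(t)-\eta(yzt).
\end{align*}
Since $E$ is symmetric, so is $Q_{\nu_0}$.

By \eqref{e:modrad}, the product belonging to $\nu_0$ is
\[
x*y=xy+\sum_{j=0}^r\big(\delta(x)e_j(y)+e_j(x)\delta(y)\big)[T_j]+\partial(x,y)[T_0].
\]
Hence $e_0+\eta,e_1,\dots,e_r$ are adapted with constant $0$, and $w_1,\dots,w_r$ are adapted with constant $1$. These functionals are pairwise orthogonal. By Lemma \ref{l:move}, the form $\nu_1=\nu_0-\sum w_j^3/n_j$ is associative, and all of them are adapted to it with constant $0$. The same is then true of their linear combinations
\[
\widetilde w_j=w_j-a_jn_je_j\quad(1\le j\le r),\qquad w=v+e_0+e_1+\dots+e_r.
\]
These are again pairwise orthogonal, since $\langle w,\widetilde w_j\rangle=a_jn_j-a_jn_j=0$. By Lemma \ref{l:move} once more,
\[
\nu=\nu_0+\sum_{j=1}^r\frac{\widetilde w_j^{\,3}-w_j^3}{n_j}+Nw^3
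\]
is associative for every integer $N$.

This form is integral, because $\widetilde w_j\equiv w_j$ modulo $n_j$. It satisfies (1) and (2), because $w_j$, $\widetilde w_j$ and $w$ are self-dual and vanish on $\unit$. The functional $w$ is positive on every other simple object, so (3) holds for $N\gg0$.

Finally, $w$ is adapted to $\nu$ with constant $s=N\langle w,w\rangle$, and $\delta$ is multiplicative for $*$ since it lies in the radical. Hence $\delta+sw$ is a ring homomorphism. We have $\langle w,w\rangle>0$, as $w$ is the class of a nonzero self-dual projective object. So $\delta+sw$ is positive on all simple objects for $N\gg0$.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}
\label{t:realize}
Let $\bD$ be admissible and numerically positive. Then $\bC=\modd(\Lambda\times\kk^{r+1})$ has the structure of a stably coherent symmetric tensor category with the following properties.
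\begin{enumerate}
\item As a symmetric monoidal triangulated category, $\st(\bC)$ is the quotient of $\bD$ by the perfect complexes. Moreover $\cohom(\bC)=\bigoplus_n\Hom_{\bD}(\unit,\Sigma^n\unit)$.
\item There is an algebra $H$ with $\bC\cong\modd(H)$ such that $\odot$ is $\otimes_\kk$ and $\unit$ is $\kk$, with actions given by algebra maps $\Delta:H\to H\otimes H$ and $\varepsilon:H\to\kk$. These satisfy $(\varepsilon\otimes\mathrm{id})\Delta=\mathrm{id}=(\mathrm{id}\otimes\varepsilon)\Delta$, and there are units $\Phi\in H^{\otimes3}$ and $R\in H^{\otimes2}$ with
\[
(\mathrm{id}\otimes\Delta)\Delta(h)=\Phi\,(\Delta\otimes\mathrm{id})\Delta(h)\,\Phi^{-1},\qquad\Delta^{\mathrm{op}}(h)=R\,\Delta(h)R^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{p:lift} and \ref{p:solve} give the structure and part (1). Let $d$ be the positive homomorphism of Proposition \ref{p:solve}. Put $U=\Hom(\bigoplus_SP_S^{\oplus d(S)},-)$, where $S$ runs over the simple objects. Then $U$ identifies $\bC$ with the modules over $H=\End(U)$, and $\dim U(X)=d(X)$.

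A bilinear functor from $\bC\times\bC$ to vector spaces which is exact in each variable is given by a projective module. It is therefore determined by the dimensions of its values on pairs of simple objects. Hence $U(X\odot Y)\cong U(X)\otimes_\kk U(Y)$ naturally, which defines $\Delta$. The one-dimensional module $U(\unit)$ defines $\varepsilon$.

The unit constraints show that $(\varepsilon\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes\varepsilon)\Delta$ are conjugation by units $g$ and $g'$. Conjugating $\Delta$ by $g'^{-1}\otimes g^{-1}$ makes both of them the identity. The associativity and commutativity constraints are natural isomorphisms, so they are given by units $\Phi$ and $R$ as stated.
\end{proof}

\section{Applications}
\label{s:appl}

\subsection{The categories $\bC_m$}

Let $\XX$ be as in Section \ref{ss:wpl}. Consider the sheaf of commutative dg algebras, with zero differential,
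\[
\cA=\bigoplus_{r\ge0}\Sigma^{-2r}\omega^{-r}.
\]
Let $\bD_m$ be the thick subcategory of the derived $\infty$-category of quasi-coherent $\cA$-modules generated by the objects $\cA\otimes F$, for $F\in D^b(\XX)$. It is symmetric monoidal under $\otimes_\cA$, and all its objects are dualizable. We have
\begin{equation}
\label{e:homs}
\Hom(\cA\otimes F,\Sigma^n\cA\otimes G)=\bigoplus_{r\ge0}\Hom_\XX(F,\Sigma^{n-2r}G\otimes\omega^{-r}).
\end{equation}

For $G\in D^b(\XX)$, let $\iota G$ denote $G$ with $\cA$ acting through its quotient $\cO$. The triangle
\begin{equation}
\label{e:koszul}
\cA\otimes\Sigma^{-2}G\otimes\omega^{-1}\longrightarrow\cA\otimes G\longrightarrow\iota G
\end{equation}
shows that $\iota G\in\bD_m$. Dualizing it gives $(\iota G)^*\cong\iota(\Sigma G^*\otimes\omega)$. With Serre duality, we obtain
\begin{equation}
\label{e:iota}
\Hom(\cA\otimes F,\iota G)\cong\Hom_\XX(F,G)\cong\Hom(\iota G,\cA\otimes F)^\vee,
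\end{equation}
where $\vee$ is the dual vector space.

Twisting and shifting the collection of Section \ref{ss:wpl} gives the full exceptional collection
\[
E_-=\Sigma\cO(-x_1),\qquad E_i=\cO(x_i-x_1)\quad(1\le i\le m),\qquad E_+=\Sigma^{-1}\cO(x_1).
\]
Let $\{G_a\}$ be its dual collection \cite{Bon}. Thus the $G_a$ generate $D^b(\XX)$, and $\Hom(E_b,\Sigma^nG_a)$ is $\kk$ for $a=b$ and $n=0$, and is zero otherwise. Put
\[
S_a=\cA\otimes E_a,\qquad P_a=\iota G_a.
\]

\begin{proposition}
\label{p:Dm}
The category $\bD_m$ is admissible and numerically positive.
\end{proposition}

\begin{proof}
The $S_a$ generate $\bD_m$. Consider \eqref{e:homs} for $F=E_a$ and $G=E_b$. Apart from scalars, the term $r=0$ lives in degrees $1$ and $2$. For $r\ge1$ and $n\le0$, the term is a cohomology group of a line bundle in degree at most $n-2r+2\le0$. The degree is $0$ only for $n=0$, $r=1$, $a=+$, $b=-$. In that case the group is
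\[
\HH^0(\XX,\cO(-c)\otimes\omega^{-1})=\HH^0(\PP^1,\cO(1-m))=0.
\]
This proves (A1). Condition (A2) follows from \eqref{e:iota}. We have $S_a\not\cong P_a$, since only $P_a$ is bounded as a complex of sheaves. For (A3), we have $E_1=\cO$ and $E_+^*=E_-$, and $E_i^*\cong E_i$ because $2x_i=2x_1$. The $P_a$ generate the same thick subcategory as all the objects $\iota G$. Since $(\cA\otimes F)\otimes_\cA\iota G\cong\iota(F\otimes G)$, this gives (A4).

Next we compute the Cartan matrix. The matrix $\eu(E_a,E_b)$ is unitriangular. Its nonzero off-diagonal entries are $-1$ in positions $(-,i)$ and $(i,+)$, and $2$ in position $(-,+)$. Its inverse has $1$, $1$ and $m-2$ in these positions, and is the transpose of $\eu(G_a,G_b)$. By \eqref{e:koszul} and Serre duality,
\[
c_{ab}:=\dim\Hom(P_a,P_b)=\eu(G_a,G_b)+\eu(G_b,G_a).
\]
So $c_{aa}=2$, $c_{i\pm}=1$, $c_{+-}=m-2$, and $c_{ij}=0$ for $i\ne j$. For a self-dual functional $u$, it follows that
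\begin{equation}
\label{e:norm}
\langle u,u\rangle=\sum_{a,b}c_{ab}\,u(S_a)u(S_b)=2\sum_{i=1}^m\big(u(S_i)+u(S_+)\big)^2.
\end{equation}

The functor $\cA\otimes-$ identifies the rings $K_0(\XX)$ and $K_0(\bD_m)$. Let $\delta$ be the rank, which vanishes on the $P_a$ by \eqref{e:koszul}. The fiber of a vector bundle at the weighted point $\lambda_j$ is a $\ZZ/2$-graded vector space. Let $\chi_j$ be its even dimension minus its odd dimension. These are self-dual ring homomorphisms, with the following values for $i,j\ge2$:
\[
\begin{array}{c|ccc}
&S_1&S_i&S_\pm\\\hline
\delta&1&1&-1\\
\chi_1&1&-1&1\\
\chi_j&1&-1\text{ if }i=j,\ \ 1\text{ otherwise}&-1
\end{array}
\]
By \eqref{e:norm}, $\langle\chi_j,\chi_j\rangle=8$ for all $1\le j\le m$. Finally,
\[
v=(\chi_1-\delta)-2\sum_{j\ge2}(\chi_j-\delta)
\]
vanishes on $\unit=S_1$ and equals $2$ on every other simple object.
\end{proof}

We let $\bC_m$ be the category obtained from $\bD_m$ by Theorem \ref{t:realize}.

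\subsection{Their Balmer spectra}

The cohomology sheaves $\cH^n(X)$ of an object $X$ of $\bD_m$ are coherent and vanish for $n\ll0$. Moreover, multiplication $\omega^{-1}\otimes\cH^n(X)\to\cH^{n+2}(X)$ is invertible for $n\gg0$. Indeed, these properties hold for $\cA\otimes F$ and pass to cones and summands.

Define $\supp X\subseteq\PP^1$ to be the support of $\cH^n(X)\oplus\cH^{n+1}(X)$ for $n\gg0$. Perfect objects have only finitely many nonzero cohomology sheaves, so $\supp X$ depends only on the image of $X$ in $\st(\bC_m)$.

\begin{theorem}
\label{t:spc}
The assignment $Y\mapsto\bI_Y=\{X:\supp X\subseteq Y\}$ is a bijection from the specialization-closed subsets of the scheme $\PP^1$ to the thick ideals of $\st(\bC_m)$. There is a homeomorphism $\Spc\st(\bC_m)\cong\PP^1$ which identifies $V(X)$ with $\supp X$.
\end{theorem}

\begin{proof}
Let $\pi:D^b(\XX)\to\st(\bC_m)$ be the monoidal triangulated functor $F\mapsto\cA\otimes F$. It preserves supports, and we claim that it is essentially surjective.

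Let $X\in\bD_m$, take $n\gg0$, and put $F=\Sigma^{-n}\cH^n(X)\oplus\Sigma^{-n-1}\cH^{n+1}(X)$. Since coherent sheaves form a hereditary category, $F$ is a summand of the bounded complex $\tau_{\le n+1}X$. The resulting map $\cA\otimes F\to X$ is invertible on cohomology sheaves in degrees at least $n$. Its cone $C$ is thus a bounded coherent complex, and $\Hom(S_a,\Sigma^iC)=\Hom_\XX(E_a,\Sigma^iC)$ vanishes for $i\gg0$. So $C$ has finite injective dimension over $\Lambda$, and is perfect. This proves the claim.

It follows that $\supp(X\odot X')=\supp X\cap\supp X'$, and so each $\bI_Y$ is a thick ideal. These ideals are distinct, because every closed subset of $\PP^1$ is a support.

Now let $\bI$ be any thick ideal. It is determined by the thick ideal $\pi^{-1}\bI$ of $D^b(\XX)$, hence by the sheaves in $\pi^{-1}\bI$. Suppose such a sheaf $F$ has the closed point $\lambda$ in its support. The derived tensor product of $F$ with a simple sheaf at $\lambda$ has a simple sheaf at $\lambda$ as a summand. Twisting by line bundles permutes the simple sheaves at $\lambda$ transitively. So $\pi^{-1}\bI$ contains all torsion sheaves supported at $\lambda$.

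If $\pi^{-1}\bI$ contains a nonzero vector bundle, it therefore contains all torsion sheaves. The bundle has a subsheaf which is a direct sum of line bundles and has torsion quotient. Hence $\pi^{-1}\bI$ contains a line bundle, and is the whole category. In both cases $\bI$ has the form $\bI_Y$.

The proper ideals correspond to sets $Y$ of closed points. By the formula for the support of a product, $\bI_Y$ is prime exactly when $Y$ omits at most one closed point. So the primes are the ideals $\{X:\lambda\notin\supp X\}$, where $\lambda$ is a closed point or the generic point. This bijection takes $V(X)$ to $\supp X$, and is thus a homeomorphism.
\end{proof}

\subsection{Their cohomology}

\begin{theorem}
\label{t:cohom}
\begin{enumerate}
\item The category $\bC_3$ satisfies finite generation, and
\[
\cohom(\bC_3)\cong\kk[\alpha,\beta,\gamma]/(\gamma^2-\alpha\beta(\alpha-\beta)),\qquad|\alpha|=|\beta|=4,\quad|\gamma|=6.
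\]
\item The category $\bC_4$ satisfies finite generation, and
\[
\cohom(\bC_4)\cong\kk[\zeta,\xi]/(\xi^2),\qquad|\zeta|=4,\quad|\xi|=3.
\]
Its $\Proj$ is one point, and this point is the cohomological support of every nonprojective object. There are nonprojective objects $X_\lambda$, indexed by the closed points of $\PP^1$, such that $X_\lambda\odot X_{\lambda'}$ is projective for $\lambda\ne\lambda'$.
\item For $m\ge5$, the ideal $\HH^{>0}(\bC_m)$ is infinite-dimensional and has square zero. Thus $\cohom(\bC_m)$ is not finitely generated, and its $\Proj$ is empty.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $\cohom(\bC_m)$ is the cohomology of the sheaf of algebras $\cA$. By Section \ref{ss:wpl}, for $r\ge0$ and $i\in\{0,1\}$,
\[
\HH^{2r+i}(\bC_m)=\HH^i(\XX,\omega^{-r})=\HH^i(\PP^1,\cO(l_r)),
\]
where
\[
l_{2s}=s(4-m),\qquad l_{2s+1}=s(4-m)-(m-2).
\]
To prove finite generation, it suffices to show that the modules \eqref{e:homs}, for $F$ and $G$ among the $E_a$, are finitely generated over a polynomial subring. The statement for all objects then follows by induction on length.

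(1) Here $l_r\ge-1$ for all $r$, so there is no odd cohomology. We have $\omega^{-2}=\cO(c)$ and $\omega^{-3}=\cO(x_1+x_2+x_3)$. Let $\alpha,\beta$ be a basis of the sections of $\cO(c)$, and let $\gamma$ be the product of the tautological sections of the $\cO(x_i)$. Then $\cohom(\bC_3)=\kk[\alpha,\beta]\oplus\gamma\,\kk[\alpha,\beta]$, and $\gamma^2$ is the cubic form vanishing at $\lambda_1,\lambda_2,\lambda_3$. A choice of coordinates gives the presentation. For any line bundle $L$, the module $\bigoplus_{s\ge0}\cohom(\XX,L(sc))$ is finitely generated over $\kk[\alpha,\beta]$, which gives finite generation.

(2) Here $l_r$ is $0$ for even $r$ and $-2$ for odd $r$. So the cohomology is one-dimensional in degrees congruent to $0$ or $3$ modulo $4$, and vanishes otherwise. The class $\zeta$ is a trivialization of $\omega^{-2}$. It maps the term $r$ of \eqref{e:homs} isomorphically to the term $r+2$. This gives both the presentation and finite generation.

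The cone of $\zeta$ has empty support, so $\zeta$ is invertible in $\st(\bC_4)$ by Theorem \ref{t:spc}. No power of $\zeta$ can then annihilate the identity of a nonprojective object $X$, and so $W(X)$ is the unique point of $\Proj\cohom(\bC_4)$. For $X_\lambda$, take the image under $\pi$ of a simple sheaf at $\lambda$.

(3) Here $l_r\le-1$ for all $r\ge1$, and $l_r\to-\infty$. So the cohomology in positive degrees is infinite-dimensional and is concentrated in odd degrees. The product of two such classes has positive even degree, and hence is zero.
\end{proof}

Together with Theorem \ref{t:spc}, this proves Theorem B.

\subsection{An example with even cohomology}

\begin{theorem}
\label{t:even}
There is a stably coherent symmetric tensor category $\bC$, of the form described in Theorem \ref{t:realize}, with the following properties.
\begin{enumerate}
\item It satisfies finite generation. The ring $\cohom(\bC)\cong\cohom(\bC_3)\otimes\cohom(\bC_3)$ is a normal complete intersection domain, concentrated in even degrees.
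\item There are infinitely many objects $Y_\lambda$ with the same nonempty cohomological support, such that $Y_\lambda\odot Y_{\lambda'}$ is projective for $\lambda\neq\lambda'$. They generate distinct thick ideals.
\item The comparison map $\rho$ has an infinite fiber.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bD=\bD_3\boxtimes\bD_3$ be the tensor product over $\kk$. By the K\"unneth formula, it is admissible with respect to the objects $S_a\boxtimes S_b$ and $P_a\boxtimes P_b$.

For numerical positivity, use the homomorphisms $\delta\otimes\delta$ and $\chi_j\otimes\chi_k$. Each of the latter has norm $64$. With $v$ as in the proof of Proposition \ref{p:Dm}, put $u=\delta+2v$. Then $u(\unit)=1$, and $u\ge3$ on the other simple objects. Hence $u\otimes u-\delta\otimes\delta$ vanishes on the unit of $\bD$ and is positive on its other simple objects. On projectives it agrees with a combination of the $\chi_j\otimes\chi_k$. Let $\bC$ be the category provided by Theorem \ref{t:realize}.

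(1) The ring and finite generation follow from the K\"unneth formula and Theorem \ref{t:cohom}(1). The surface $\gamma^2=\alpha\beta(\alpha-\beta)$ is integral and is singular only at the origin, in every characteristic. It is therefore normal, and so is its product with itself.

(2) For a closed point $\lambda$ other than $\lambda_1,\lambda_2,\lambda_3$, let $\cO_\lambda$ be the simple sheaf at $\lambda$. Choose $Y_\lambda\in\bC$ stably isomorphic to $\iota\cO_\lambda\boxtimes\unit$. In high degrees, $\Ext^\bullet(Y_\lambda,Y_\lambda)$ agrees with
\[
\Big(\bigoplus_n\Hom(\iota\cO_\lambda,\Sigma^n\iota\cO_\lambda)\Big)\otimes\cohom(\bC_3).
\]
The first factor is nonzero and finite-dimensional. So $W(Y_\lambda)$ is the zero locus of $\HH^{>0}(\bC_3)\otimes1$, which is nonempty and independent of $\lambda$.

For $\lambda\ne\lambda'$ we have $\iota\cO_\lambda\otimes_\cA\iota\cO_{\lambda'}=0$, so $Y_\lambda\odot Y_{\lambda'}$ is projective. If the two objects generated the same ideal, then $Y_\lambda\odot Y_\lambda$ would be projective too. This is impossible, because $Y_\lambda$ is nonprojective and is stably a summand of $Y_\lambda\odot Y_\lambda^*\odot Y_\lambda$.

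(3) Taking the fiber at an unweighted point $\lambda$ gives a monoidal functor from $\bD_3$ to perfect dg modules over $\kk[\theta]$, where $|\theta|=2$. Let $F_\lambda$ be its composite with setting $\theta=0$. Fix one unweighted point, and let $F'$ be the composite of the fiber at that point with inverting $\theta$. Then $F'$ kills the $P_a$.

So $F_\lambda\boxtimes F'$ is a monoidal functor from $\st(\bC)$ to modules over the graded field $\kk[\theta^{\pm1}]$. Its kernel $\bP_\lambda$ is prime, and $\rho(\bP_\lambda)$ is the kernel of the induced map on $\cohom(\bC)$. This map does not depend on $\lambda$, since $F_\lambda$ kills all classes of positive degree. However, $Y_{\lambda'}\in\bP_\lambda$ exactly when $\lambda'\ne\lambda$, so the primes $\bP_\lambda$ are distinct.
\end{proof}

\begin{remark}
In characteristic zero, symmetric finite tensor categories are described by Deligne's theorem \cite{Del}, and they satisfy finite generation and the tensor product property \cite{BPW}. So in that characteristic the constraints in Theorem \ref{t:cohom}(2), (3) and Theorem \ref{t:even} cannot be corrected to satisfy all the coherence identities. We do not know whether any of these monoidal triangulated categories is the stable category of a nonsymmetric finite tensor category.
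\end{remark}

\end{document}
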